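\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\Delta}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}

\title{On the Length of the Loop Product of Three Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented $3$-manifold and let $A_M$ be the ideal of its
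Chas--Sullivan algebra complementary to the constant loops. Abbaspour showed
that the loop product on $A_M$ detects hyperbolicity, provided one may pass to
a double cover. We remove the cover, and we compute for every $M$ the largest
number of elements of $A_M$ with nonzero product. It is $1$ for hyperbolic
manifolds, infinite for Seifert manifolds, $3$ for the remaining manifolds with
a flat or spherical prime summand, and $2$ otherwise. We also show that the
rational loop product and the operator $\D$ decide whether $M$ is geometric and
determine its geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Main Results}

In this paper $M$ is a closed, connected, oriented $3$-manifold, $\pi$ is its
fundamental group, and $k$ is a nonzero commutative ring. We write $\LL M$ for
the free loop space and $\HH_*(M)=H_*(\LL M;k)$, with no shift of degrees. The
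value of a loop at $0\in\R/\Z$ is its \emph{marked point}. Chas and Sullivan
\cite{CS} defined the loop product and the rotation operator
$$
\bullet:\HH_i(M)\otimes\HH_j(M)\to\HH_{i+j-3}(M),\qquad
\D:\HH_i(M)\to\HH_{i+1}(M).
$$
The constant loops form a subalgebra, which is $H_*(M;k)$ with its intersection
product. Taking marked points gives a retraction $p$ onto this subalgebra. Put
$$
A_M=\Ker p,\qquad \bar a=a-p(a)\in A_M\quad(a\in\HH_*(M)).
$$
In the terminology of \cite{Ab}, $M$ has \emph{nontrivial extended loop
products} if $A_M\bullet A_M\neq0$.

\medskip
\noindent\textbf{Theorem} (Abbaspour \cite{Ab}). \emph{Let $k=\Z$. If $M$ is
aspherical and $\Z^2\not\subset\pi$, then all finite covers of $M$ have trivial
extended loop products. In every other case they are nontrivial for $M$ or for
some double cover of $M$.}
\medskip

By Perelman's geometrization theorem, which we use freely (see \cite{AFW}), the
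first alternative says that $M$ is hyperbolic. The double cover enters
\cite{Ab} for Seifert manifolds with nonorientable base and for several
families of graph manifolds with small pieces. We show that it is never needed,
as one case of the computation of the following invariant.

\begin{definition}
The \emph{length} $\lambda(M;k)$ is the supremum of the integers $n\geq 1$ such
that $a_1\bullet\cdots\bullet a_n\neq0$ for some $a_1,\dots,a_n\in A_M$.
\end{definition}

\begin{theorem}\label{main}
For every closed oriented $3$-manifold $M$,
$$
\lambda(M;\Z)=
\begin{cases}
1&\text{if $M$ is hyperbolic,}\\
\infty&\text{if $M$ is a Seifert manifold,}\\
3&\text{if $M$ is not Seifert and has a flat or spherical prime summand,}\\
2&\text{in all other cases.}
\end{cases}
$$
The same formula gives $\lambda(M;\Q)$ once the words ``or spherical'' are
deleted. Over an arbitrary $k$ the first two lines still hold, and all other
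manifolds have length $2$ or $3$.

In particular, with any coefficients, $M$ has trivial extended loop products if
and only if it is hyperbolic, and $A_M$ is nilpotent if and only if $M$ is not
Seifert.
\end{theorem}

Here $S^3$ does not count as a prime summand, and the Seifert manifolds include
the spherical ones, $S^1\times S^2$ and $\R P^3\#\R P^3$. The same methods
recognize each of the eight geometries.

\begin{theorem}\label{geometry}
Let $k=\Q$. Suppose that there is an isomorphism of graded algebras
$\HH_*(M)\cong\HH_*(M')$ commuting with $\D$. If $M$ admits one of Thurston's
eight geometries, then $M'$ admits the same geometry.
\end{theorem}

Several ingredients come from earlier work. The cycles of loops supported on
spheres, tori and Seifert fibres are those of \cite{Ab}, where the connected
sums and the manifolds with a nonseparating torus are already shown to have
nontrivial extended loop products. Non-nilpotent classes of the kind used in
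Section~\ref{sec-seifert} appear in \cite{CS} and \cite{FP}. For simply
connected manifolds, the intersection map $\cap$ used below was studied in
\cite{FTV}. Chas and Gadgil \cite{CG} rule out cancellation in the Goldman
bracket by taking high powers of a curve, and we do the same on a Bass--Serre
tree. They also propose to recognize the graph of the torus decomposition from
the string bracket. Theorem~\ref{geometry} goes in that direction, but we do not
recover this graph. Nor do we decide, in positive characteristic, between the
lengths $2$ and $3$ for all manifolds.

The components of $\LL M$ correspond to the conjugacy classes $[g]$ of $\pi$,
which therefore form a basis of $\HH_0(M)$. We write $\LL_gM$ for the component
of $g$ and $C_g$ for its centralizer. On $\LL_gM$ the marked point map lifts to
the cover of $M$ with group $C_g$, and the lift is a homotopy equivalence when
$M$ is aspherical.

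\begin{example}[\cite{CS,Ab}]\label{hyperbolic}
If $M$ is hyperbolic, then $C_g\cong\Z$ for all $g\neq1$. Hence $A_M$ is nonzero
and lies in degrees $0$ and $1$, and $\lambda(M;k)=1$.
\end{example}

\section{The Filtration by Marked Points}\label{sec-filtration}

Let $V=H_*(\Omega M;k)$ be the Pontryagin ring, on which $\pi$ acts by
conjugation. Let $F^s\subset\HH_*(M)$ consist of the classes of cycles whose
marked points lie in the $(3-s)$-skeleton of $M$. We use the theorem of Cohen,
Jones and Yan \cite{CJY}, in the form with local coefficients proved by Meier
\cite{Me}.

\medskip
\noindent\textbf{Theorem.} \emph{The Serre spectral sequence
$$
E_2^{s,q}=H^s(M;V_q)\cong H_{3-s}(M;V_q)\ \Longrightarrow\ \HH_{q+3-s}(M)
$$
of $\Omega M\to\LL M\to M$ is multiplicative. Up to signs, the product is the
cup product on $E_2$ and the loop product on the abutment.}
\medskip

The spectral sequence is a direct sum over the conjugacy classes of $\pi$, and
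$d_2$ maps $E_2^{s,q}$ to $E_2^{s+2,q+1}$. We have
$F^s\bullet F^t\subset F^{s+t}$ and $F^4=0$. We record four consequences.
\begin{enumerate}
\item Intersection with a fibre is an algebra map
$\cap:\HH_*(M)\to H^0(M;V)=V^\pi$, with kernel $F^1$.
\item Each $a\in F^1$ has a \emph{symbol}
$\sigma(a)\in H^1(M;V)=H^1(\pi;V)$. The symbols are exactly the elements of
$\Ker d_2$.
\item For homogeneous $a_1,a_2,a_3\in F^1$, the product
$a_1\bullet a_2\bullet a_3$ is, up to sign, the image of
$\sigma(a_1)\sigma(a_2)\sigma(a_3)$ under
$$
H^3(\pi;V)\to H^3(M;V)=V_\pi\to F^3.
$$
\item If $M$ is aspherical, then $V=k\pi$ and $\HH_{3-s}(M)=H^s(\pi;k\pi)$,
with the cup product; see also \cite{ACG}.
\end{enumerate}

Write $M=N_1\#\cdots\#N_r$ with $N_i$ prime, and put $G_i=\pi_1(N_i)$. Each
$N_i$ is spherical, aspherical or $S^1\times S^2$. Restriction to the free
factors gives
\begin{equation}\label{factors}
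H^3(\pi;V)=\bigoplus_iH^3(G_i;V),
\end{equation}
and the factors $G_i\cong\Z$ contribute nothing. Let $N=N_i$ and let
$N^\circ\subset M$ be $N$ minus a ball. For any $\pi$-module $W$, Poincar\'e
duality identifies the restriction $H^1(M;W)\to H^1(G_i;W)=H^1(N;W)$ with
\begin{equation}\label{duality}
H_2(M;W)\to H_2(N^\circ,\partial N^\circ;W)=H_2(N;W).
\end{equation}

Suppose that $M$ is not prime, and let $\E$ be the space of ends of the
universal cover $\widetilde M$. Then
$$
B:=H_2(\widetilde M;k)\cong H^1_c(\widetilde M;k)=C(\E;k)/k,
$$
where $C(\E;k)$ denotes the locally constant functions. For $k=\Z$ this is a
free abelian group, so $\widetilde M$ is homotopy equivalent to a wedge of
$2$-spheres. The Bott--Samelson theorem \cite{BS} gives
\begin{equation}\label{V}
V_q=\bigoplus_{g\in\pi}gB^{\otimes q}.
\end{equation}
The product is concatenation of tensors, and conjugation by $g$ induces the
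natural action of $g$ on $B$.

Finally, we need the following theorem of Jaco--Shalen and Johannson.

\medskip
\noindent\textbf{Centralizer Theorem} (see \cite[Theorem 1.1]{Fr}). \emph{Let
$M$ be irreducible and let $1\neq g\in\pi$. If $C_g$ is not cyclic, then it is
conjugate into the fundamental group of a torus or of a Seifert piece of the
torus decomposition of $M$.}

\section{Closed Seifert Manifolds}\label{sec-seifert}

We refer to \cite{Sc} for the standard facts about Seifert manifolds.

\begin{proposition}\label{seifert}
If $M$ is Seifert, then $A_M$ contains an element whose powers are linearly
independent over $k$. In particular $\lambda(M;k)=\infty$.
\end{proposition}

\begin{proof}
It suffices to find $a\in A_M$ such that the powers of $\cap(a)$ are linearly
independent.

Suppose first that $\pi$ is finite. Give $M=S^3/\pi$ its round metric and choose
a unit vector field $X$. For a unit vector $v$ at $x$, let $\gamma_v$ be the
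geodesic in the direction $v$ that lifts to half of a great circle. Its endpoint
depends only on $x$. Thus $v\mapsto\gamma_v\gamma_{X(x)}^{-1}$ maps the unit
tangent bundle to $\LL M$, and defines a class $a\in\HH_5(M)\subset A_M$. The
class $\cap(a)$ is represented by a map $S^2\to\Omega S^3$ whose adjoint has
degree $\pm1$. It is therefore a generator of the polynomial ring
$H_*(\Omega S^3;k)\subset V$.

Suppose now that $\pi$ is infinite, so that the regular fibre $h$ has infinite
order. The pairs consisting of a point of $M$ and an orientation of its fibre
form a double cover of $M$, possibly disconnected. This cover has a circle
action along the fibres. Projecting the orbits to $M$ gives a class
$\Theta\in\HH_3(M)$ with $p(\Theta)=2[M]$ and $\cap(\Theta)=h+h^{-1}$. Take
$a=\bar\Theta$. Then $\cap(a)=h+h^{-1}-2$, and the $n$-th power of this Laurent
polynomial has leading term $h^n$.
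\end{proof}

\section{Nilpotence for the Other 3-Manifolds}

\begin{lemma}\label{icc}
If $M$ is not Seifert, then $C_g$ has infinite index in $\pi$ for every
$g\neq1$.
\end{lemma}

\begin{proof}
If $M$ is prime, it is aspherical, and $C_g$ has cohomological dimension at most
$2$ by the centralizer theorem. Otherwise $\pi$ is a nontrivial free product
other than $\Z/2*\Z/2$. In such a group $C_g$ is cyclic or conjugate into a
factor, and these subgroups have infinite index.
\end{proof}

\begin{proposition}\label{nilpotent}
If $M$ is not Seifert, then $\HH_*(M)=k\cdot1\oplus F^1$ and $A_M\subset F^1$.
In particular $\lambda(M;k)\leq3$.
\end{proposition}

\begin{proof}
We claim that $V^\pi=k\cdot 1$. For aspherical $M$ this is Lemma~\ref{icc}.
Otherwise $M$ is not prime and $\widetilde M$ has infinitely many ends. By
Lemma~\ref{icc} and \eqref{V}, it remains to show that no nonzero
$z\in B^{\otimes q}$ is invariant when $q\geq1$.

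Regard $z$ as a nonconstant function $\E\to B^{\otimes(q-1)}$, defined up to
constants. It takes different values at two ends. If $L$ is a proper line
joining them and $\delta_L:B\to k$ is the intersection number with $L$, then
$(\delta_L\otimes1)z\neq0$. Choose a compact $K\subset\widetilde M$ such that $z$
comes from $H_2(K;k)\otimes B^{\otimes(q-1)}$ and the translates of $K$ cover
$\widetilde M$. If all these translates met $L$, then $\widetilde M$ would lie
within a bounded distance of $L$ and would have at most two ends. So some $gK$
misses $L$. Then $(\delta_L\otimes1)(gz)=0$, and $gz\neq z$.

The claim gives $\HH_*(M)=k\cdot1\oplus F^1$. Since $p(1)=[M]$, while $p(F^1)$
lies in degrees at most $2$, we get $A_M\subset F^1$. Finally $F^4=0$.
\end{proof}

\section{3-Manifolds with an Essential 2-Sphere or 2-Torus}\label{sec-two}

Let $a\in\HH_2(M)$ be represented by a map $f$ from a closed connected oriented
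surface to $\LL_gM$. Let $\gamma$ be a loop transverse to the marked points of
$f$, and put $b=\D[\gamma]$. The definition of the loop product gives
\begin{equation}\label{crossings}
a\bullet b=\sum_x\varepsilon_x[\gamma_xf(x)],\qquad
\bar a\bullet\bar b=a\bullet b-\Bigl(\sum_x\varepsilon_x\Bigr)
\bigl([\gamma]+[g]-[1]\bigr).
\end{equation}
Here $x$ runs over the crossings, $\varepsilon_x$ is the sign of $x$, and
$\gamma_x$ is $\gamma$ based at $x$.

\begin{proposition}\label{two}
If $M$ is neither hyperbolic nor Seifert, then $\lambda(M;k)\geq2$. If moreover
$M$ is not a Sol manifold and $k=\Q$, then $\HH_2(M)\bullet\D[\gamma]$ is
infinite dimensional for some $\gamma\in\pi$.
\end{proposition}

\begin{proof}
Either $M$ is not prime, or it is irreducible and its torus decomposition
contains a torus $T$. In the second case let $H=\pi_1(T)$. For $h\in H$ let
$t_h\in\HH_2(M)$ be the class of the family of straight loops $s\mapsto x+sh$,
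$x\in T$.

\smallskip\noindent\emph{Case 1: $M$ is not prime.}
A sphere $S$ splits $\pi$ as $G'*G''$ with both factors nontrivial. Choose
nontrivial $g_1\in G'$ and $g_2\in G''$, and put $w=g_1g_2$. Sweep out $S$ by a
circle of based loops, compose each with a fixed loop representing $w^n$, and
apply $\D$. The marked points of the resulting class $a_n\in\HH_2(M)$ cover $S$
once, and otherwise lie on a curve. Represent $w$ by a loop that avoids this
curve and crosses $S$ twice. By \eqref{crossings},
$$
\bar a_n\bullet\overline{\D[w]}=a_n\bullet\D[w]
=\pm\bigl([w^{n+1}]-[g_2g_1w^n]\bigr)\qquad(n\geq1).
$$
The first class has cyclically reduced length $2n+2$, and the second has length
at most $2n$. So these products are nonzero and linearly independent.

\smallskip\noindent\emph{Case 2: $T$ does not separate.}
Let $w$ cross $T$ once and let $h\neq1$. Then
$$
\bar t_h\bullet\overline{\D[w]}=\pm\bigl([wh]-[w]-[h]+[1]\bigr).
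$$
This is nonzero, because none of $wh$, $w$, $h$ is trivial. Also
$t_h\bullet\D[w^{10}]=\pm10[w^{10}h]$. If $M$ is not Sol, Lemma~\ref{axis} shows
that the elements $w^{10}h$, $h\in H$, lie in infinitely many conjugacy classes.

\smallskip\noindent\emph{Case 3: $T$ separates.}
Then $\pi=G'*_HG''$. Choose $g_1\in G'\setminus H$ and $g_2\in G''\setminus H$,
and put $w=g_1g_2$ and $h'=g_2^{-1}hg_2$. Represent $w^n$ by a loop that crosses
$T$ at $2n$ points, with alternating signs. Half of the crossings contribute
$[w^nh]$, and the others contribute $[(g_2g_1)^nh]=[w^nh']$. Hence
\begin{equation}\label{separating}
\bar t_h\bullet\overline{\D[w^n]}=t_h\bullet\D[w^n]
=\pm n\bigl([w^nh]-[w^nh']\bigr).
\end{equation}
By Lemmas~\ref{generic} and~\ref{sol}, there is an $h$ for which these two
classes differ for all large $n$. One of any two consecutive integers is nonzero
in $k$, so some product \eqref{separating} is nonzero.

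If $M$ is not Sol, take $n=10$. By Lemma~\ref{generic} the two classes differ
for infinitely many $h$, and by Lemma~\ref{axis} infinitely many classes
$[w^{10}h]$ arise from these $h$. So the products \eqref{separating} span an
infinite dimensional space.
\end{proof}

\section{Aspherical Summands}

By \eqref{factors}, triple products can be examined one prime summand at a time.
We begin with the aspherical summands. The first step in the next proof follows
Burghelea's description \cite{Bu} of the cyclic homology of a group ring.

\begin{lemma}\label{vertical}
Let $k=\Q$ and let $N$ be a closed oriented aspherical $3$-manifold which is not
flat. If $z_1,z_2,z_3\in\HH_2(N)$ and all $\D z_i=0$, then
$\bar z_1\bullet\bar z_2\bullet\bar z_3=0$.
\end{lemma}

\begin{proof}
Choose disjoint Seifert submanifolds of $N$, with fixed fibrations: one for each
Seifert piece, and a collar of each torus of the torus decomposition. If $N$ is
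Seifert, take $N$ itself. Since $\D$ preserves components, we may assume that
each $z=z_i$ lies in $H_2(\LL_gN)=H_2(C_g)$ for some $g\neq1$. If $C_g$ is
cyclic, then $z=0$. Otherwise we may assume that $C_g\subset\pi_1(X)$ for one of
the chosen submanifolds $X$. Let $h$ be the fibre of $X$ and let
$O=\pi_1(X)/\gen h$, a Euclidean or hyperbolic $2$-orbifold group.

Put $C'=C_g/\gen g$. We claim that $H_4(C')=0$. If $g$ has finite order in $O$,
then $C'$ agrees, up to finite normal subgroups, with a subgroup of $O$. If $g$
has infinite order in $O$, its centralizer there is virtually abelian of rank at
most $2$, so $C'$ is virtually polycyclic of Hirsch length at most $2$. In both
cases the rational homology of $C'$ vanishes above degree $2$.

The Gysin sequence of $\gen g\to C_g\to C'$ contains the exact pieces
$$
H_4(C')\to H_2(C')\xrightarrow{m}H_3(C_g),\qquad
H_1(C')\xrightarrow{m}H_2(C_g)\xrightarrow{e}H_2(C'),
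$$
and $\D=m\circ e$. Thus $\D z=0$ forces $e(z)=0$, and $z\in m(H_1(C'))$. This
says that $z$ is a linear combination of tori corresponding to subgroups
$\gen{g,x}\cong\Z^2$ of $C_g$.

Such a subgroup meets $\gen h$ nontrivially. Otherwise $\pi_1(N)$ would contain
$\Z^3$, and $N$ would be flat. So a finite cover of the torus is homotopic in $X$
to a vertical torus, lying over a closed curve in the regular part of the base.
Homotopies of marked points lift to $\LL N$. Hence each $\bar z_i$ is represented
by a cycle whose marked points lie over finitely many curves in the bases. After
a small perturbation, no point lies on three of these curves. The three sets of
marked points then have empty intersection, and the product is zero.
\end{proof}

\begin{proposition}\label{nonflat}
Let $k=\Z$ or $\Q$, and suppose that $M$ is not Seifert. Let $N$ be an
aspherical prime summand of $M$ which is not flat, possibly $N=M$, and let
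$G=\pi_1(N)$. For homogeneous $a_1,a_2,a_3\in A_M$, the class
$\sigma(a_1)\sigma(a_2)\sigma(a_3)$ restricts to zero in $H^3(G;V)$.
\end{proposition}

\begin{proof}
We first show that $V=kG\oplus W$ as a $G$-module, with $W$ induced from the
trivial group. This is clear if $N=M$. Otherwise, $G$ acts freely on
$\pi\setminus G$ by conjugation. Also, $\widetilde M$ is obtained from the
contractible manifold $\widetilde N$ by replacing a free $G$-orbit of balls by
manifolds $gY$, $g\in G$. The Mayer--Vietoris sequence gives
$B=\bigoplus_gH_2(gY;k)$, which is induced. The assertion now follows from
\eqref{V}.

We have $H^1(G;W)=H_2(N;W)=0$. So for homogeneous $a\in A_M$, the restriction of
$\sigma(a)$ lies in $H^1(G;kG)=\HH_2(N)$, and it vanishes unless $a$ has degree
$2$. In degree $2$ it equals $c_*a$ by \eqref{duality}, where $c:M\to N$
collapses the other summands. Note that $c_*a\in A_N$.

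We claim that $\D c_*a=0$. Let $a_g$ be the component of $a$ in $\LL_gM$. The
class $c_*a_1$ comes from constant loops, so $\D$ kills it. If $g\neq1$, the
cover of $M$ with group $C_g$ is noncompact by Lemma~\ref{icc}. Hence
$p(\D a_g)=0$ in $H_3(M)$, and so $p(\D c_*a_g)=0$ in $H_3(N)$. On each component
of $\LL N$ the map $p$ is injective in degree $3$, because that component is
homotopy equivalent to a cover of $N$. This proves the claim.

By Lemma~\ref{vertical}, the product of the three restricted symbols vanishes
rationally in $H^3(G;kG)=\HH_0(N)$. This group is torsion free, so the product
is zero.
\end{proof}

\begin{proposition}\label{flat}
If $M$ has a flat prime summand, then $\lambda(M;k)\geq3$.
\end{proposition}

\begin{proof}
Let $N$ be the summand, $G$ its fundamental group and $\Lambda\cong\Z^3$ the
translation subgroup. The finite group $\Phi=G/\Lambda$ acts faithfully on
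$\Lambda$ by rotations. Choose a basis $\alpha_1,\alpha_2,\alpha_3$ of
$H^1(\Lambda;\Z)$. Each nontrivial rotation fixes only a line, so there are
nonzero $g_i\in\Ker\alpha_i$ with trivial stabilizer in $\Phi$. Replace $g_i$ by
$m^ig_i$, with $m$ large. Then an equation
$$
\epsilon_1\varphi_1g_1+\epsilon_2\varphi_2g_2+\epsilon_3\varphi_3g_3
=g_1+g_2+g_3\qquad(\epsilon_i\in\{0,1\},\ \varphi_i\in\Phi)
$$
forces all $\epsilon_i=1$ and all $\varphi_i=1$.

Let $T_i\subset\R^3/\Lambda$ be the subtorus with fundamental group
$\Ker\alpha_i$. Projecting the loops $s\mapsto x+sg_i$, $x\in T_i$, to $N$ gives
a class $t_i\in\HH_2(N)$. The restriction of $\bar t_i\in H^1(G;kG)$ to $\Lambda$
is, up to sign,
$$
\sum_{\varphi\in\Phi}(\varphi g_i-1)\,\varphi\alpha_i\in
k\Lambda\otimes H^1(\Lambda;\Z),
$$
where $1$ is the unit of $k\Lambda$. In the product of these three classes, the
coefficient of the group element $g_1+g_2+g_3$ is the generator
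$\alpha_1\alpha_2\alpha_3$. Hence
$\bar t_1\bullet\bar t_2\bullet\bar t_3\neq0$ in $\HH_0(N)$.

Form the connected sum along a ball that misses the three tori. In $M$, as in
$N$, the product is computed from the triple points of the tori. It remains
nonzero, since distinct conjugacy classes of a free factor remain distinct in
$\pi$.
\end{proof}

\section{Summands with Finite Fundamental Group}

In this section $k=\Z$, the manifold $M$ is not prime, and $N=S^3/\Gamma$ is a
summand with $\Gamma\neq1$. We shall find a nonzero triple product of torsion
type. It comes from the Tate cohomology $\Ht^*$ of $\Gamma$, for which we refer
to \cite[Chapter VI]{Br}. Every subgroup $D\subset\Gamma$ acts freely on $S^3$.
So $\Ht^*(D;\Z)$ vanishes in odd degrees, and $\Ht^4(\Gamma;\Z)\cong\Z/|\Gamma|$
is generated by an invertible class.

The lift of $N^\circ$ to $\widetilde M$ is a $3$-sphere with a free
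$\Gamma$-orbit of balls removed. Hence $\E$ is the disjoint union of the
$\Gamma$-translates of an open and closed set, and in the exact sequence
\begin{equation}\label{shift}
0\to\Z\to U\to B\to0,\qquad U=C(\E;\Z),
\end{equation}
the $\Z\Gamma$-module $U$ is free. Let $\beta\in\Ht^{-1}(\Gamma;B)$ be the class
with coboundary $1$. Dimension shifting gives, for every $D\subset\Gamma$,
\begin{equation}\label{beta}
\Ht^s(D;B^{\otimes q})=\Ht^{s+q}(D;\Z)\,\beta^q\cong\Ht^{s+q}(D;\Z).
\end{equation}
An element $g\in\Gamma$ centralizing $D$ acts on \eqref{shift} by
$D$-automorphisms, trivially on $\Z$. So it fixes the restriction of $\beta$ to
$D$, and $g$ commutes with $\beta$ in the ring $\Ht^*(D;V)$.

\subsection{The differential $d_2$}
Fix $1\neq g\in\Gamma$. Its centralizer $C=C_g$ lies in $\Gamma$. The part of
$V_q$ belonging to $[g]$ is the module $V^g_q$ induced from the $C$-module
$gB^{\otimes q}$. Over each of the other free factors it is induced from the
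trivial group. Over $\Gamma$ it is the sum of such a module and
$\mathrm{Ind}_C^\Gamma(gB^{\otimes q})$. Consequently
$$
H^0(M;V^g_q)=0,\qquad H^3(M;V^g_q)=(B^{\otimes q})_C,\qquad
H^1(\Gamma;V^g_q)\cong\Ht^{q+1}(C;\Z).
$$
Under the last isomorphism, $u\in\Ht^{q+1}(C;\Z)$ corresponds to the
corestriction
$$
\xi(g,u)=\cores_C^\Gamma(g\,u\,\beta^q).
$$
Define an automorphism $\tau$ of $B^{\otimes m}$ by
$$
\tau(v\otimes s)=(-1)^{m-1}g^{-1}s\otimes v
\qquad(v\in B^{\otimes(m-1)},\ s\in B).
$$
It commutes with $C$ and satisfies $\tau^m=g^{-1}$. Let $Y_m$ be the cokernel of
$1-\tau$ on $(B^{\otimes m})_C$.

\begin{lemma}\label{d2}
For $q\geq1$ the restriction $\rho:H^1(M;V_q^g)\to H^1(\Gamma;V_q^g)$ is onto,
and
$$
d_2(\Ker\rho)=(1-\tau)(B^{\otimes(q+1)})_C.
$$
\end{lemma}

\begin{proof}
Write $W=V_q^g$. The other free factors contribute nothing to $H_2(\pi;W)$, and
the map $N\to K(\Gamma,1)$ is $3$-connected. So
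$H_2(\pi;W)=H_2(\Gamma;W)=H_2(N;W)$. By \eqref{duality}, $\rho$ is the second
map in Hopf's exact sequence
$$
\pi_2(M)\otimes_\pi W\to H_2(M;W)\to H_2(\pi;W)\to0.
$$
Thus $\rho$ is onto, and its kernel is generated by the classes $s\otimes gv$
with $s\in B=\pi_2(M)$ and $v\in B^{\otimes q}$.

To compute $d_2$ on such a class, pull the free loop fibration back along
$s:S^2\to M$. The clutching function of the pullback is conjugation by the
circle of based loops adjoint to $s$. Since $s\in V_1$ is primitive, the Wang
differential is the graded commutator with $s$. Hence
$$
d_2(s\otimes gv)=\pm\bigl(s\cdot gv-(-1)^qgv\cdot s\bigr)
=\pm g(1-\tau)(v\otimes s).\qedhere
$$
\end{proof}

\begin{lemma}\label{lift}
Let $r\geq2$ be even, and let the order of $u\in\Ht^r(C;\Z)$ be a power of a
prime $\ell$. Assume that either
\begin{enumerate}
\item $\ell$ does not divide $r$, or
\item $\Gamma$ is a $2$-group, $C=\gen g$, and $r\in\{2,4\}$.
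\end{enumerate}
Then there is a class $y\in A_M\cap F^1$, supported on $\LL_gM$, whose symbol
restricts to $\xi(g,u)$ on $\Gamma$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $\rho(\eta)=\xi(g,u)$. By Lemma~\ref{d2}, the image of
$d_2\eta$ in $Y_r$ is killed by a power of $\ell$. Suppose that $Y_r$ has no
$\ell$-torsion. Then we can alter $\eta$ by an element of $\Ker\rho$ so that
$d_2\eta=0$, and $\eta$ becomes the symbol of some $y\in F^1$. This class has
degree $r+1\geq3$, so $p(y)=0$. It remains to examine the torsion of $Y_r$.

For a finite group $E$ and a $\Z$-torsion free module $W$, the torsion subgroup
of $W_E$ is $\Ht^{-1}(E;W)$. By \eqref{beta}, the torsion subgroup of
$(B^{\otimes r})_C$ is therefore $\Ht^{r-1}(C;\Z)=0$. In case (i), $Y_r$ becomes
a direct summand of $(B^{\otimes r})_C$ after localizing at $\ell$, and we are
done.

In case (ii), $Y_r=(B^{\otimes r})_E$, where $E$ is the cyclic $2$-group of order
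$r|C|$ with generator $\tau$. Regard $\Z\to U$ as a chain complex in degrees $2$
and $1$. Let $\tau$ act on its $r$-th tensor power by the graded cyclic
permutation, with $g^{-1}$ applied to the factor that is moved. We obtain an
exact sequence of $E$-modules
$$
0\to\Z\to K_{2r-1}\to\cdots\to K_r\to B^{\otimes r}\to0,
$$
with trivial action on $\Z$. A basis of $U$ permuted freely by $\Gamma$ gives a
basis of each $K_i$, which $E$ permutes up to sign. The subgroup $C$ permutes it
freely, since every basis element has a factor in $U$. The only involution of $E$
lies in $C$, so $E$ also permutes it freely. Thus the $K_i$ are free, and
$\Ht^{-1}(E;B^{\otimes r})\cong\Ht^{r-1}(E;\Z)=0$.
\end{proof}

\begin{lemma}\label{survive}
Let $m\geq3$ be odd. Let $\theta\in H^3(\Gamma;V^g_m)$ be nonzero, of order a
power of a prime that does not divide $m$. Regard $\theta$ as an element of
$H^3(\pi;V)$ by \eqref{factors}. Then its image in $F^3$ is nonzero.
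\end{lemma}

\begin{proof}
The class $\theta$ has coefficients in the summand
$W=\mathrm{Ind}_C^\Gamma(gB^{\otimes m})$. Since $N\to K(\Gamma,1)$ is
$3$-connected, the map
$$
H^3(\Gamma;W)\to H^3(N;W)=W_\Gamma=(B^{\otimes m})_C=H^3(M;V_m^g)
$$
is injective. So $\theta$ gives a torsion element
$\theta'\in(B^{\otimes m})_C$ of the same order.

No $d_3$ reaches this group, because $H^0(M;V^g_*)=0$. Moreover
$H^1(\Gamma;V^g_{m-1})\cong\Ht^m(C;\Z)=0$. By Lemma~\ref{d2}, the corresponding
part of $F^3$ is exactly $Y_m$.

The torsion subgroup of $(B^{\otimes m})_C$ is $\Ht^{m-1}(C;\Z)\beta^m$. It is
fixed by $\tau$, because $g$ fixes $\beta$ and an $m$-cycle is an even
permutation. If $\theta'$ were in the image of $1-\tau$, we would have
$m\theta'=(1+\tau+\cdots+\tau^{m-1})\theta'=0$. This contradicts the hypothesis
on the order of $\theta$.
\end{proof}

\subsection{A nonzero triple product}
The double coset computation in Case 3 below is an instance of the product
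formula of Siegel and Witherspoon \cite{SW}.

\begin{proposition}\label{spherical}
If $M$ is not prime and has a spherical prime summand, then
$\lambda(M;\Z)\geq3$.
\end{proposition}

\begin{proof}
Let $y_1,y_2,y_3$ be classes given by Lemma~\ref{lift}, with symbols restricting
to $\xi_1,\xi_2,\xi_3$ on $\Gamma$. On any other finite or aspherical free
factor these symbols have coefficients in a module induced from the trivial
group, so they vanish. By \eqref{factors}, their product is
$\xi_1\xi_2\xi_3\in H^3(\Gamma;V)$. It suffices to choose the $\xi_i$ so that the
component of this product at some nontrivial conjugacy class satisfies
Lemma~\ref{survive}. A $2$-group acting freely on $S^3$ is cyclic or generalized
quaternion, so there are three cases.

\smallskip\noindent\emph{Case 1: an odd prime $\ell$ divides $|\Gamma|$.}
The group $\Gamma\subset SO(4)$ has a central element $z\neq1$: it contains $-1$
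if its order is even, and it is cyclic if its order is odd \cite[\S4]{Sc}. Let
$u$ generate the $\ell$-primary part of $\Ht^4(\Gamma;\Z)$. All powers of $u$ are
nonzero, and
$$
\xi(z,u)\,\xi(z,u)\,\xi(z^{-1},u^j)=\pm z\,u^{j+2}\beta^{4j+5}\neq0.
$$
Take $j=1$ if $\ell\neq3$, and $j=2$ if $\ell=3$. Then $\ell$ divides none of
$4$, $4j$ and $4j+5$, so Lemmas~\ref{lift}(i) and~\ref{survive} apply.

\smallskip\noindent\emph{Case 2: $\Gamma=\gen g$ is a cyclic $2$-group.}
For a generator $u$ of $\Ht^2(\Gamma;\Z)$,
$$
\xi(g,u)\,\xi(g,u)\,\xi(g^{-1},u)=\pm g\,u^3\beta^3\neq0.
$$
Lemmas~\ref{lift}(ii) and~\ref{survive} apply, with $m=3$.

\smallskip\noindent\emph{Case 3: $\Gamma$ is a generalized quaternion $2$-group.}
Let $\gen a$ have index $2$, let $b\notin\gen a$, and put $c=ab$. Each of $a,b,c$
generates its own centralizer. The centre is $Z=\gen z$, where $z=b^2=c^2$.
Choose generators
$$
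u_a\in\Ht^2(\gen a;\Z),\qquad u_b\in\Ht^2(\gen b;\Z),\qquad
u_c\in\Ht^4(\gen c;\Z).
$$
They restrict to $\nu$, $\nu$ and $\nu^2$, where $\nu$ generates $\Ht^2(Z;\Z)$.
We have $\gen a\gen b=\Gamma$ and $\gen a\cap\gen b=Z$. Frobenius reciprocity and
the double coset formula give
$$
\xi(a,u_a)\,\xi(b,u_b)=\cores_Z^\Gamma(c\,\nu^2\beta^2),\qquad
\res_Z\xi(c,u_c)=\sum_{c'}c'\nu^2\beta^3,
$$
where $c'$ runs over the conjugates of $c$ in $\Gamma$. Therefore
$$
\xi(a,u_a)\,\xi(b,u_b)\,\xi(c,u_c)
=\sum_{c'}\cores_Z^\Gamma(cc'\,\nu^4\beta^5).
$$
Only $c'=c$ contributes to the component at $z$, which is thus
$z\,\cores_Z^\Gamma(\nu^4)\,\beta^5$. The class $\nu^4$ is the restriction of a
generator of $\Ht^8(\Gamma;\Z)\cong\Z/|\Gamma|$. Its corestriction is
$|\Gamma|/2$ times that generator, which is nonzero. Lemmas~\ref{lift}(ii)
and~\ref{survive} apply, with $m=5$.
\end{proof}

\section{Proof of the Main Theorem}

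Let $k$ be arbitrary. Hyperbolic manifolds have length $1$ by
Example~\ref{hyperbolic}, and Seifert manifolds have infinite length by
Proposition~\ref{seifert}. From now on suppose that $M$ is of neither kind. Then
$2\leq\lambda(M;k)\leq3$ by Propositions~\ref{two} and~\ref{nilpotent}.

If $M$ has a flat summand, its length is $3$ by Proposition~\ref{flat}. If it has
a spherical summand, then it is not prime, and $\lambda(M;\Z)=3$ by
Proposition~\ref{spherical}.

It remains to treat the case where $M$ has no flat summand, and either $k=\Q$,
or $k=\Z$ and $M$ has no spherical summand. Let $a_1,a_2,a_3\in A_M\subset F^1$
be homogeneous. The product of their symbols vanishes on every aspherical factor
by Proposition~\ref{nonflat}. It vanishes on the infinite cyclic factors for
reasons of dimension. Finite factors occur only when $k=\Q$, and then their
cohomology vanishes in positive degrees. By \eqref{factors} the product of the
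symbols is zero, so $a_1\bullet a_2\bullet a_3=0$. Hence $\lambda(M;k)=2$. This
proves Theorem~\ref{main}.\qed

\section{Recognizing the Eight Geometries}

We prove Theorem~\ref{geometry} by characterizing each geometry in terms of
$\bullet$ and $\D$. Here $k=\Q$ and $\HH_i=\HH_i(M)$. By
Propositions~\ref{seifert} and~\ref{nilpotent}, $M$ is Seifert if and only if
$\HH_*$ contains an element transcendental over $\Q$.

\subsection{If $M$ is not Seifert}
We claim that $M$ is geometric if and only if
\begin{equation}\label{finite}
\dim\,(\HH_2\bullet\D x)<\infty\quad\text{for every }x\in\HH_0.
\end{equation}
If $M$ is not geometric, \eqref{finite} fails by Proposition~\ref{two}. If $M$ is
hyperbolic, $\HH_2=H_2(M)$ is itself finite dimensional.

Let $M$ be a Sol manifold. It is a torus bundle or a union of two twisted
$I$-bundles. The group $H$ of the corresponding torus $T$ is normal in $\pi$, and
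$\pi/H$ is infinite cyclic or infinite dihedral. Every $C_g$ with $g\neq1$ is
cyclic, a Klein bottle group, or $H$. Thus $\HH_2$ is spanned by $H_2(M)$ and the
classes $t_h$ of Section~\ref{sec-two}. It is infinite dimensional, because $H$
contains infinitely many conjugacy classes with centralizer $H$.

If $\gamma$ has finite order in $\pi/H$, it can be homotoped off $T$, and
$t_h\bullet\D[\gamma]=0$. Otherwise $t_h\bullet\D[\gamma]$ is a combination of
conjugacy classes that meet $\gamma H$. In this case $\gamma$ acts on $H$ by a
hyperbolic matrix, so conjugation by $H$ has finitely many orbits on $\gamma H$.
Hence \eqref{finite} holds. This proves the claim, and the dimension of $\HH_2$
distinguishes the two geometries.

\subsection{If $M$ is Seifert}
Let $h$ be the regular fibre.

\smallskip\noindent(a) \emph{$M$ is spherical if and only if
$\dim\HH_0<\infty$.} Indeed, if $\pi$ is infinite, the positive powers of $h$ are
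pairwise nonconjugate. Assume from now on that $\pi$ is infinite.

\smallskip\noindent(b) \emph{$M$ has geometry $S^2\times\R$ if and only if
$\HH_n\neq0$ for some $n>3$.} For the two manifolds with this geometry,
$\LL_hM\simeq S^1\times\LL S^2$. All other manifolds still under consideration
are aspherical. Assume from now on that $M$ is aspherical.

\smallskip\noindent(c) \emph{$M$ is flat if and only if the ring $\HH_3$ has
Krull dimension $3$.} This ring is the centre of $\Q\pi$. It equals
$\Q[\Lambda]^\pi$, where $\Lambda$ is the group of elements with finitely many
conjugates. For flat $M$, $\Lambda$ is the translation lattice. For the three
remaining geometries $\Lambda=\gen h$, and $\HH_3$ is $\Q[h^{\pm1}]$ or
$\Q[h+h^{-1}]$. Assume from now on that $M$ is not flat.

\smallskip\noindent(d) \emph{$M$ has geometry $H^2\times\R$ if and only if
$\D\HH_2\neq0$.} The operator $\D:\HH_2\to\HH_3$ can be nonzero only on the
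components of the elements $h^n$, $n\neq0$. Each of these is homotopy equivalent
to the cover $M^+$, of degree at most $2$, with group $C_h$. On it, $\D$ sweeps a
$2$-cycle $z$ along the fibres, so $\D z=\pm n(z\cdot h)[M^+]$. Hence
$\D\HH_2\neq0$ exactly when $h\neq0$ in $H_1(M^+;\Q)$, that is, when the Euler
number is zero.

\smallskip\noindent(e) \emph{Of the last two geometries, Nil is the one for which
$\HH_0$ has finite rank over $\HH_3$.} Let $O=\pi/\gen h$, and let $W_g$ be the
span of the classes $[gh^n]$, $n\in\Z$. The module $\HH_0$ is the direct sum of
the $W_g$ over the conjugacy classes of $O$. Each $W_g$ is finitely generated
over $\HH_3$, so it has positive rank exactly when it is infinite dimensional.

Let $M$ be a Nil manifold. If $g$ maps to a nontrivial translation in $O$, its
commutator with a lift of an independent translation is $h^m$ with $m\neq0$.
Then $[gh^n]$ depends only on $n$ modulo $m$. If $g$ maps to a glide reflection,
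it inverts $h$, and $[gh^n]$ depends only on the parity of $n$. The other
elements of $O$ have finite order and form finitely many conjugacy classes. So
the rank is finite.

Let $M$ have geometry $\widetilde{SL}_2$, and let $g$ map to an orientation
preserving hyperbolic element of $O$. The abelian group $\gen{g,h}$ has finite
index in the preimage of the centralizer of this element. So each conjugacy
class of $\pi$ meets $g\gen h$ in a finite set, and $W_g$ is infinite
dimensional. There are infinitely many conjugacy classes of such elements in $O$,
so the rank is infinite. This completes the proof of
Theorem~\ref{geometry}.\qed

\appendix
\section{Conjugacy Classes that Cross a Torus}

Here $M$ is irreducible and not Seifert, and $T$ is a torus of its torus
decomposition. We keep the notation $H$, $w$, $g_1$, $g_2$ and $h'$ of
Section~\ref{sec-two}. Let $\mathcal T$ be the Bass--Serre tree of the splitting
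along $T$, and let $e_0$ be the edge with stabilizer $H$. The axis of $w$
consists of consecutive edges $e_i$, with $we_i=e_{i+d}$. If $T$ does not
separate, $d=1$. If it separates, $d=2$ and $e_{-1}=g_2^{-1}e_0$.

\subsection{Acylindrical splittings}
Suppose that $M$ is not Sol. Then it is not finitely covered by a torus bundle.
Wilton and Zalesskii \cite[Lemma 2.4]{WZ} showed that in this case the fixed set
of a nontrivial element of $\pi$, in the tree of the full torus decomposition,
has diameter at most $4$. The tree $\mathcal T$ is obtained from that tree by
collapsing edges. So only the identity fixes five consecutive edges of
$\mathcal T$.

\begin{lemma}\label{axis}
Suppose that $M$ is not Sol. Let $n\geq10$, let $x\in H$, and let $x'$ fix $e_0$
or $e_{-1}$. If $w^nx$ and $w^nx'$ are conjugate, then $x'=w^jxw^{-j}$ for some
$j$ with $|j|\leq n/2$.
\end{lemma}

\begin{proof}
Put $u=w^nx$ and $u'=w^nx'$. The element $u$ sends $e_0$ to $e_{nd}$, preserving
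the direction of the axis of $w$. So it is a translation of length $nd$ whose
axis contains $e_0,\dots,e_{nd-1}$. The same holds for $u'$. Extend this
numbering of edges along each of the two axes.

If $cuc^{-1}=u'$, then $c$ maps the axis of $u$ to the axis of $u'$ and shifts
the numbering by a constant. This constant has the form $jd$, because for $d=2$
the two orbits of vertices alternate along each axis. After multiplying $c$ by a
power of $u'$ we have $|j|\leq n/2$. Then $w^{-j}c$ fixes at least
$(n-|j|)d\geq5$ consecutive edges $e_i$. Hence $c=w^j$, and the lemma follows.
\end{proof}

\begin{lemma}\label{generic}
Suppose that $M$ is not Sol and that $T$ separates. If $h\in H$ lies outside a
certain finite union of cyclic subgroups, then $[w^nh]\neq[w^nh']$ for all
$n\geq10$.
\end{lemma}

\begin{proof}
We first arrange that $C_h=H$. The tree of the full torus decomposition has three
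kinds of vertices \cite[\S2]{WZ}. At a hyperbolic vertex, the stabilizers of
distinct edges intersect trivially. At a Seifert vertex with hyperbolic base,
they intersect in the fibre subgroup. The remaining vertices correspond to
twisted $I$-bundles over the Klein bottle. They have valence two, and no two of
them are adjacent.

Let $J$ be the union of the edge of $H$ with the other edge at an endpoint of the
third kind, if there is such an endpoint. Then $H$ fixes $J$. Exclude the fibre
subgroups at the two ends of $J$, where they exist. Now $J$ is the whole fixed
set of $h$, so $C_h$ preserves $J$. Thus $C_h$ lies in $H$ or in the Klein bottle
group. The elements of the latter that are not in $H$ act on $H$ by a reflection.
Excluding also the fixed line of this reflection, we obtain $C_h=H$.

The element $h'=g_2^{-1}hg_2$ fixes $e_{-1}$. If $[w^nh]=[w^nh']$, then
Lemma~\ref{axis} shows that some $g_2w^j$ commutes with $h$, and so lies in $H$.
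This gives $e_{2j}=w^je_0=g_2^{-1}e_0=e_{-1}$, which is impossible.
\end{proof}

\subsection{Sol manifolds}

\begin{lemma}\label{sol}
Suppose that $M$ is Sol and that $T$ separates. There is an $h\in H$ such that
$[w^nh]\neq[w^nh']$ for all large $n$.
\end{lemma}

\begin{proof}
The quotient $\pi/H$ is infinite dihedral, and $w$ generates its translation
subgroup. Write $H$ additively, and put $Pv=wvw^{-1}$ and $Rv=g_2^{-1}vg_2$. Then
$P$ is a hyperbolic element of $SL_2(\Z)$, $R^2=1$ and $RPR=P^{-1}$. In suitable
coordinates on $H\otimes\R$,
$$
P(x,y)=(\mu x,\mu^{-1}y),\qquad R(x,y)=(y,x),\qquad|\mu|>1.
$$
The form $\mathcal N(x,y)=xy$ is a real multiple of an integral quadratic form
with no nontrivial rational zero. So $|\mathcal N|$ is bounded away from zero on
$H\setminus\{0\}$. The slopes $y/x$ of lattice vectors are dense in $\R$. Choose
$h$ whose slope is not a power of $\mu$, so that $Rh\neq P^jh$ for all $j$.

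Suppose that $c$ conjugates $w^nh$ to $w^nh'$. Its image in $\pi/H$ commutes with
$w^n$, so $c=vw^j$ with $v\in H$. After multiplying $c$ on the right by a power
of $w^nh$, we may assume that $|j|\leq n/2$. The conjugacy relation becomes
$$
Rh-P^jh=(P^{-n}-1)v,
$$
and $v\neq0$ by the choice of $h$. On the left side, $|\mathcal N|$ is at most a
constant times $|\mu|^{n/2}$. On the right side it equals
$|(\mu^n-1)(\mu^{-n}-1)\mathcal N(v)|$, which is at least a positive constant
times $|\mu|^n$. Hence $n$ is bounded.
\end{proof}

\end{document}
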